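\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\DD}{\mathcal{D}}

\begin{document}

\title[Minimal periods of billiard trajectories]{On the minimal periods of billiard trajectories\\ in convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a smooth strictly convex billiard table of any dimension has a non-iterated periodic trajectory with $n$ bounce points for every odd $n\geq3$. The same holds for every large $n$ if the table is three-dimensional, if it has constant width, or if the set of endpoints of its diameters is disconnected. For an arbitrary table and every large even $n$, one of $n$ and $n/2$ is a minimal period.
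\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K\subset\R^{N+1}$ be a compact convex body whose boundary $S$ is smooth and has positive definite second fundamental form. A billiard trajectory is a polygonal line with vertices on $S$ that obeys the law of reflection at each vertex. Running $m$ times through a periodic trajectory produces another one, its $m$-fold iterate. This paper is about the set
\[
\Per(S)=\{n\geq2\ |\ \text{some non-iterated periodic trajectory has $n$ bounce points}\}
\]
of minimal periods.

For $N=1$, Birkhoff \cite{Bi} proved that $\Per(S)$ contains every $n\geq2$; iterates are ruled out by the rotation number. For $N\geq2$ there is no rotation number. Farber and Tabachnikov \cite{FT1,FT2} gave lower bounds for the number of trajectories of odd period $n$, but these count iterates as well. For an odd prime period $p$ no iterates can occur. In that case Karasev \cite{Ka}, improving on Farber \cite{Fa}, found $(N-1)(p-1)+2$ trajectories, and this was carried over to Finsler billiards in \cite{BHTZ}.

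The closest result to ours is due to Mazzucchelli \cite[Theorem~1.1]{Ma}. Trajectories of period $n$ are the critical points of the perimeter $L_n$ of inscribed $n$-gons. He proved that, for $N\geq2$ and each prime $p$, either infinitely many trajectories share a period $p^k$, or the functionals $L_{p^k}$ have infinitely many geometrically distinct critical points that have Morse coindex at most $N$ and are not local maxima. His proof is by contradiction and does not say which powers of $p$ occur. We know of no earlier result that, for $N\geq2$, places a given composite number in $\Per(S)$ for every $S$.

A \textbf{diameter} of $K$ is a chord of maximal length. We write $\DD\subset S$ for the set of endpoints of diameters. It is disconnected as soon as there are only finitely many diameters. Our main result is the following.

\begin{thm}\label{t:main}
Let $N\geq2$.
\begin{itemize}
\item[(i)] $\Per(S)$ contains every odd $n\geq3$.
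\item[(ii)] If $N=2$, or if $\DD$ is disconnected, then $\Per(S)$ contains every sufficiently large integer.
\item[(iii)] If $K$ has constant width, then $\Per(S)$ contains every $n\geq2$.
\item[(iv)] For arbitrary $S$ and every sufficiently large even $n$, at least one of $n$ and $n/2$ belongs to $\Per(S)$.
\end{itemize}
\end{thm}

In particular, every power of an odd prime is a minimal period, and so is at least one of any two consecutive large powers of $2$. No non-degeneracy or finiteness assumption is needed for this. We also control the Morse coindex.

\begin{thm}\label{t:index}
Let $N\geq2$.
\begin{itemize}
\item[(i)] If $\DD$ is disconnected, then for every sufficiently large even $n$ the functional $L_n$ has a non-iterated critical point that has Morse coindex at most $2$ and is not a local maximum.
\item[(ii)] Assume that, for each odd $n$, finitely many trajectories have $n$ bounce points, or at least that this holds for all $n$ in a set $I$ of odd integers $\geq3$. Then, for each such $n$, the functional $L_n$ has a critical point that has Morse coindex at most $1$ and is not a local maximum. Its minimal period tends to infinity with $n$.
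\end{itemize}
\end{thm}

Theorem~\ref{t:index} contains Mazzucchelli's theorem. Suppose that his first alternative fails. For $p=2$ the set $\DD$ is then finite, and point (i) gives a non-iterated trajectory for \emph{every} large power of $2$. For odd $p$ we apply point (ii) to the powers of $p$. The bound $N$ on the coindex becomes $2$ and $1$ respectively. The hypothesis in point (i) cannot be dropped. In the round ball, the regular $n$-gon of rotation number $r<n/2$ has coindex $(n-2r-1)(N-1)$, which is at least $3(N-1)$ when $n\equiv2 \pmod 4$ and $r$ is coprime to $n$.

We do not obtain the full analogue of Birkhoff's theorem, namely that $\Per(S)$ always contains every $n\geq2$. Point (ii) of Theorem~\ref{t:main} leaves out finitely many even periods. Moreover, if $N\geq3$, $\DD$ is connected and the width is not constant, then for even periods we only prove point (iv). In that case every large $n$ would be a minimal period if the constant $3$ in Proposition~\ref{p:sections} could be lowered to $2$. We do not know whether it can.

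The proofs use three separate mechanisms. For odd $n$, the longest inscribed $n$-gon is never iterated. For even $n$, we study a mountain pass between two diameters among the trajectories that retrace themselves, and we show that iterates are too expensive to account for it. Finally, we find $n$-periodic trajectories of bounded length, and we bound their order of iteration by comparing them with the shortest closed geodesic of $S$.

Several ingredients have antecedents. Moving a configuration one piece at a time is Bangert's device \cite{Ban,BK}, brought to billiards in \cite{Ma}. Lemma~\ref{l:fold} is in the spirit of Hedlund's theorem on iterates of minimal geodesics \cite{He}. Mountain passes are studied through the local connectivity of sublevels in \cite{Ho}, and they were used to prescribe minimal periods of convex Hamiltonian systems by Ekeland and Hofer \cite{EH}. Sweepouts of convex hypersurfaces by plane sections appear in \cite{Tr,Cr}, and the identity behind Lemma~\ref{l:dual} is the duality of Minkowski billiards \cite{GT}. That glancing trajectories follow geodesics is classical, see e.g.\ \cite{CT}.

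\subsection{Organization of the paper}
Section~\ref{s:prelim} sets up the variational problem and contains two lemmas on mountain passes. Section~\ref{s:iter} develops the three mechanisms: odd periods in subsection~\ref{ss:odd}, symmetric trajectories in subsection~\ref{ss:sym}, and short trajectories in subsections~\ref{ss:short} and~\ref{ss:geod}. The theorems are assembled in section~\ref{s:proof}.

\section{Preliminaries}\label{s:prelim}

From now on $N\geq2$. We denote by $D$ the length of the diameters of $K$, by $w$ its minimal width, and by $\nu$ the outer unit normal of $S$. A diameter is normal to $S$ at both ends, so each $A\in\DD$ is the endpoint of exactly one diameter.

The \textbf{length functional} $L_n(q)=\sum_{j\in\Z_n}|q_{j+1}-q_j|$ is continuous on $S^{\times n}$ and smooth on the \textbf{configuration space}
\[
\Conf_n=\{q\in S^{\times n}\ |\ q_j\neq q_{j+1}\ \ \forall j\in\Z_n\}.
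\]
Its critical points in $\Conf_n$ are the periodic trajectories with $n$ bounce points. The \textbf{Morse coindex} of a critical point is the number of positive eigenvalues of the Hessian. A configuration is \textbf{iterated} if it is invariant under a nontrivial cyclic shift. It is then the $m$-fold iterate of a non-iterated configuration with $n/m$ points, and we call $n/m$ its \textbf{minimal period}.

The \textbf{defect} of an edge is $d(x,y)=D-|x-y|\geq0$, and the defect of a closed or open polygon is the sum of the defects of its edges. The complement of $\Conf_n$ is a finite union of submanifolds of codimension $N\geq2$. Hence a path in $S^{\times n}$ with endpoints in $\Conf_n$ can be approximated by a path in $\Conf_n$ with the same endpoints. The same holds for open polygons.

The non-compactness of $\Conf_n$ is handled by the sets
\[
\Conf_n^\epsilon=\Bigl\{q\in\Conf_n\ \Big|\ \prod_{j\in\Z_n}|q_{j+1}-q_j|\geq\epsilon^n\Bigr\}.
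\]

\begin{prop}[Proposition~4.1 in \cite{FT1}]\label{p:FT}
For every sufficiently small $\epsilon>0$, the set $\Conf_n^\epsilon$ is a compact manifold with boundary that contains all the critical points of $L_n$, and the gradient of $L_n$ points strictly inward along its boundary.\hfill\qed
\end{prop}

Thus the gradient flow $\phi_t$ of $L_n$ is defined for all $t\geq0$ and preserves $\Conf_n^\epsilon$. It commutes with the action of the dihedral group. In particular it preserves the space of \textbf{symmetric configurations}
\[
P_k=\{q\in\Conf_{2k}\ |\ q_{-j}=q_j\ \ \forall j\},
\]
and the critical points of $L_{2k}|_{P_k}$ are critical points of $L_{2k}$. We identify $P_k$ with the space of open polygons $(q_0,\dots,q_k)$ such that $q_j\neq q_{j+1}$.

In the next two lemmas, $X$ is either $\Conf_n^\epsilon$ or $P_k\cap\Conf_{2k}^\epsilon$, and $f:X\to\R$ is the defect of the closed or of the open polygon respectively. In both cases $X$ is a compact manifold with boundary, and $f$ decreases strictly along the non-constant orbits of $\phi_t$. Given $c\in\R$, we set
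\[
O=\{f<c\},\qquad Y=\{f\leq c\}.
\]
We call $x\in Y$ \textbf{simple} if there are an open neighborhood $U$ of $x$ and a component $W$ of $O$ such that $U\cap O\subset W$ and $U\cap Y\subset\overline W$.

\begin{lem}\label{l:simple}
A point of $Y$ that is not simple is a critical point of $f$ with value $c$ and Morse index at most $1$.
\end{lem}

\begin{proof}
The points of $O$ are simple. Let $x\in Y$ be a regular point, fix $t>0$, and let $W$ be the component of $O$ that contains $\phi_t(x)$. If $y\in Y$ is close to $x$, then $y$ is regular and $\phi_t(y)\in W$. Hence $\phi_s(y)\in W$ for all $s\in(0,t]$, and $x$ is simple.

Let $x$ be a critical point with value $c$ and index at least $2$. Choose coordinates $(a,b)$ centered at $x$, with $a\in\R^2$, and a box $\{|a|\leq\eta,\ |b|\leq\eta'\}$ on which $f$ is strictly concave in $a$. For $\eta'$ small, the connected set $\{|a|=\eta,\ |b|\leq\eta'\}$ lies in $O$. By concavity, every interior point of the box is joined to this set by a segment along which $f$ strictly decreases. Hence $x$ is simple.
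\end{proof}

\begin{lem}\label{l:pass}
Let $\Sigma_+,\Sigma_-\subset X$ be disjoint compact sets that can be joined by a path, and let $c$ be the infimum of $\max f$ over all such paths. Then no closed subset $Y_+\subset Y$ that contains $\Sigma_+\cap Y$ and misses $\Sigma_-$ is open in $Y$.
\end{lem}

\begin{proof}
Otherwise $Y_+\cup\Sigma_+$ and $(Y\setminus Y_+)\cup\Sigma_-$ are disjoint compact sets, and they have disjoint open neighborhoods. These cover $\{f\leq c'\}$ for some $c'>c$. Then no path in $\{f\leq c'\}$ joins $\Sigma_+$ to $\Sigma_-$, against the definition of $c$.
\end{proof}

\section{Excluding iterated trajectories}\label{s:iter}

\subsection{Odd periods}\label{ss:odd}

Let $M_n$ be the maximum of $L_n$ on $S^{\times n}$.

\begin{prop}\label{p:max}
For odd $n\geq3$, every maximum point of $L_n$ is a non-iterated critical point in $\Conf_n$.
\end{prop}

\begin{proof}
If a maximum point $q$ were not in $\Conf_n$, we would have $q_{j-1}=q_j\neq q_{j+1}$ for some $j$. No three points of $S$ are collinear, so replacing $q_j$ by a third point would increase $L_n$. Hence $q\in\Conf_n$, and $q$ is a critical point.

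Let $(a,b)$ be a longest edge of $q$. Replacing $\dots,a,b,\dots$ by $\dots,a,b,a,b,\dots$ gives an $(n+2)$-gon of length at least $M_n+2M_n/n$. This polygon is not a billiard trajectory. Indeed, two consecutive bounce points determine the next one, so a trajectory containing $a,b,a,b$ alternates between $a$ and $b$ forever and cannot have odd period. Therefore the polygon is not a maximum point, and
\[
\frac{M_{n+2}}{n+2}>\frac{M_n}{n}\qquad\text{for all odd }n\geq3.
\]
If $q$ were an iterate of a $k$-gon with $k<n$, then $k\geq3$ would be odd and $M_n/n\leq M_k/k$, a contradiction.
\end{proof}

\begin{prop}\label{p:oddpass}
Let $n\geq3$ be odd, and assume that $L_n$ has finitely many maximum points. Then $L_n$ has a critical point of defect at most $6D$ that has Morse coindex at most $1$ and is not a local maximum.
\end{prop}

\begin{proof}
The minimal defect $nD-M_n$ is at most $D$, as one sees from $(A,A,B,A,B,\dots,A,B)$ with $AB$ a diameter. Let $q$ be a maximum point and $q'\neq q$ its shift by one step. Move the vertices from $q_j$ to $q_j'$ one at a time, for $j=0,\dots,n-1$. At each moment, all the edges but at most three are edges of $q$ or of $q'$, so the defect is at most $5D$. After a perturbation, we get a path from $q$ to $q'$ in some $X=\Conf_n^\epsilon$ with $f<6D$.

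Let $\Sigma_+=\{q\}$, let $\Sigma_-$ be the set of the other maximum points, and let $c<6D$ be as in Lemma~\ref{l:pass}. Since $q$ is a strict local minimum of $f$, we have $c>f(q)$. The component $W$ of $O$ that contains $q$ misses $\Sigma_-$, and so does $\overline W$, since $\Sigma_-\subset O$. By Lemma~\ref{l:pass}, $\overline W$ is not open in $Y$. Hence some $x\in\overline W$ is not simple. By Lemma~\ref{l:simple}, $x$ is a critical point of $f$ with value $c$ and index at most $1$. It is not a local minimum of $f$, because $x\in\overline O$.
\end{proof}

\subsection{Symmetric trajectories}\label{ss:sym}

The goal of this subsection is the following statement. We write $f_k$ for the defect of open polygons in $S^{\times(k+1)}$, so that $L_{2k}=2kD-2f_k$ on $P_k$.

\begin{prop}\label{p:sym}
Assume that $\DD$ is disconnected. For every sufficiently large $k$, the function $f_k|_{P_k}$ has a non-iterated critical point that has Morse index at most $1$ and is not a local minimum.
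\end{prop}

We first describe the iterated configurations in $P_k$. A symmetric configuration cannot have an odd period $2r+1$, since this would give $q_r=q_{-r}=q_{r+1}$. So an iterated $q\in P_k$ has period $2k'$, where $k=mk'$ and $m\geq2$. Cut any $y\in P_k$ into $m$ consecutive \textbf{pieces} $y^{(1)},\dots,y^{(m)}\in P_{k'}$, and read the even-numbered ones backwards. Two consecutive pieces then have either the same first vertex or the same last vertex, and
\begin{equation}\label{e:pieces}
f_k(y)=f_{k'}(y^{(1)})+\dots+f_{k'}(y^{(m)}).
\end{equation}
The configurations of period $2k'$ form the set $F_m\subset P_k$ where all the pieces are equal.

The next lemma says that, near an iterated configuration, the sublevels of the defect have no components other than those seen inside $F_m$. Here $X=P_k\cap\Conf_{2k}^\epsilon$, $f=f_k$, and $c$ is arbitrary.

\begin{lem}\label{l:fold}
Let $x\in F_m\cap Y$ and let $V$ be a neighborhood of $x$. There is an open neighborhood $U\subset V$ of $x$ such that
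\begin{itemize}
\item[(a)] every component of $O$ that meets $U$ contains a point of $F_m\cap V$;
\item[(b)] $U\cap Y\subset\overline O\cup F_m$.
\end{itemize}
\end{lem}

\begin{proof}
This is clear if $x\in O$. If $x$ is a regular point, it follows from the proof of Lemma~\ref{l:simple}, since $\phi_t(x)\in F_m\cap V$ for small $t$.

Let $x$ be a critical point with value $c$, and let $q\in P_{k'}$ be its common piece. We fix a chart of $S$ around each vertex of $q$ and use it for all the corresponding vertices of $x$. Then $F_m$ is a linear subspace, and the pieces depend linearly on the configuration. By \eqref{e:pieces}, $q$ is a critical point of $f_{k'}$, and the Hessians $Q$ of $f_k$ at $x$ and $Q'$ of $f_{k'}$ at $q$ satisfy
\[
Q(v)=Q'(v^{(1)})+\dots+Q'(v^{(m)}).
\]

Assume first that $Q'$ takes a negative value. Then $Q(e)<0$ for some $e$ tangent to $F_m$. Choose a box $\{x+te+b\ |\ |t|\leq\eta,\ |b|\leq\eta'\}\subset V$, with $b$ in a complement of $e$, on which $f$ is strictly concave in $t$. For $\eta'$ small, the two faces $t=\pm\eta$ lie in $O$. They are connected and contain the points $x\pm\eta e\in F_m$. Every interior point of the box is joined to one of these faces by a segment along which $f$ strictly decreases. This gives (a) and (b).

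Assume now that $Q'\geq0$. At a pair of distinct points $a,b\in S$, with $u=(b-a)/|b-a|$, the mixed second derivative of $d$ is the pairing
\[
(\xi,\xi')\mapsto\frac{\langle\xi,\xi'\rangle-\langle\xi,u\rangle\langle\xi',u\rangle}{|b-a|},\qquad \xi\in T_aS,\ \xi'\in T_bS.
\]
It is non-degenerate, because $u$ is transverse to both tangent spaces. So $Q'$ is block tridiagonal with invertible off-diagonal blocks, and an element of $\ker Q'$ is determined by its first component, and also by its last one. If $Q(v)=0$, then all the $v^{(i)}$ lie in $\ker Q'$. Consecutive pieces agree at one end, so they are all equal. Therefore $Q$ is positive definite on the subspace
\[
Z=\{v\ |\ v^{(1)}+\dots+v^{(m)}=0\}.
\]
For $y$ close to $x$, let $\bar y\in F_m$ be the configuration whose pieces are all equal to the average of the pieces of $y$. Then $v=y-\bar y\in Z$. By \eqref{e:pieces}, the function $t\mapsto f(\bar y+tv)$ has zero derivative at $t=0$. If $v\neq0$ it is strictly convex on $[0,1]$, and thus strictly increasing. Hence, for $y\in Y\setminus F_m$ close to $x$, the half-open segment $[\bar y,y)$ lies in $O$. This gives (a) and (b).
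\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:sym}]
Write $\DD=\DD_+\sqcup\DD_-$ with $\DD_\pm$ compact and non-empty. The zeros of $f_k$ are the polygons $(A,B,A,B,\dots)$ with $AB$ a diameter. Let $G_k^\pm$ be the set of those with $A\in\DD_\pm$. Let $\mu(k)$ be the infimum of $\max f_k$ over all the paths in $S^{\times(k+1)}$ from $G_k^+$ to $G_k^-$.

By compactness, $\mu(1)>0$. Forgetting the last vertex does not increase the defect, so $\mu$ is non-decreasing. Moving the vertices one at a time from left to right, at most two edges are not diameters at any moment, so $\mu(k)\leq2D$. Thus $\mu(k)$ has a positive limit. For every large $k$, setting $l=\lfloor k/2\rfloor$, we can therefore choose $c_1$ with
\[
\mu(k)<c_1<\tfrac32\,\mu(l).
\]
Fix $\epsilon$ so small that $X=P_k\cap\Conf_{2k}^\epsilon$ contains a path from $G_k^+$ to $G_k^-$ along which $f=f_k<c_1$.

Let $\pi(y)=(y_0,\dots,y_l)$, and let $\Omega\subset X$ be the open set where $f_l(\pi(y))<\mu(l)$. For $y\in\Omega$, we set $\Phi(y)=+$ if $\pi(y)$ can be joined to $G_l^+$ inside $\{f_l<\mu(l)\}$, and $\Phi(y)=-$ otherwise. The function $\Phi$ is locally constant. By the definition of $\mu(l)$, it equals $\pm$ on $G_k^\pm\cap X$.

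Let $\Sigma\subset X$ be the compact set of iterated configurations with $f\leq c_1$. If $y\in\Sigma\cap F_m$, the first $l$ edges of $y$ belong to its first $\lceil m/2\rceil$ pieces. Hence
\[
f_l(\pi(y))\leq\frac{\lceil m/2\rceil}{m}\,f(y)\leq\frac23\,c_1<\mu(l).
\]
Thus $\Sigma\subset\Omega$, and $\Sigma$ splits into the disjoint compact sets $\Sigma_\pm=\Sigma\cap\{\Phi=\pm\}$. These contain $G_k^\pm\cap X$, so the level $c$ of Lemma~\ref{l:pass} satisfies $c<c_1$.

No component of $O$ meets both $\Sigma_+$ and $\Sigma_-$. Let $O_+$ be the union of the components that meet $\Sigma_+$, and consider the closed set
\[
Y_+=\overline{O_+}\cup(\Sigma_+\cap Y).
\]
Given $x\in\Sigma\cap Y$, apply Lemma~\ref{l:fold} with a neighborhood $V\subset\Omega$ on which $\Phi$ is constant.
\begin{itemize}
\item If $x\in\Sigma_+$, point (a) gives $U\cap O\subset O_+$, and then point (b) gives $U\cap Y\subset Y_+$.
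\item If $x\in\Sigma_-$, point (a) gives $U\cap O_+=\varnothing$. Since also $U\cap\Sigma_+=\varnothing$, we have $x\notin Y_+$.
\end{itemize}
So $Y_+$ misses $\Sigma_-$, and it is a neighborhood in $Y$ of each of its iterated points. By Lemma~\ref{l:pass}, there is a point $x\in Y_+$ of which $Y_+$ is not a neighborhood in $Y$. This point is not iterated, and hence it lies in $\overline{O_+}$.

If $x$ were simple, its component $W$ would be contained in $O_+$, and $U\cap Y\subset\overline W\subset Y_+$, which is not the case. By Lemma~\ref{l:simple}, $x$ is a critical point with value $c$ and index at most $1$. It is not a local minimum, because $x\in\overline O$.
\end{proof}

\subsection{Short trajectories}\label{ss:short}

Write $S^N=\{(z,s)\in\C\times\R^{N-1}\ |\ |z|^2+|s|^2=1\}$. A \textbf{sweepout} is a continuous map $\Gamma:S^N\to S$ of degree $\pm1$. Its \textbf{length} is the supremum of the lengths of the closed curves
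\[
\Gamma_s(t)=\Gamma\bigl(\sqrt{1-|s|^2}\,e^{2\pi it},s\bigr),\qquad t\in[0,1],\ |s|\leq1.
\]

\begin{prop}\label{p:short}
If $S$ has a sweepout of finite length $\Lambda$, then for every $n\geq3$ the functional $L_n$ has a critical point with value at most $\Lambda$.
\end{prop}

\begin{proof}
We identify $S$ with $S^N$ by a diffeomorphism, chosen so that $\Gamma$ is homotopic to the identity. Consider the cell
\[
T=\{(s,t)\ |\ |s|\leq1,\ \ 0=t_0\leq t_1\leq\dots\leq t_{n-1}\leq1\}
\]
of dimension $N+n-2$, and the map $g_\Gamma(s,t)=(\Gamma_s(t_0),\dots,\Gamma_s(t_{n-1}))$. We have $L_n\circ g_\Gamma\leq\Lambda$. The map $g_\Gamma$ sends $\partial T$ to the complement of $\Conf_n$, and it is homotopic to $g_{\mathrm{id}}$ through maps with this property.

Fix $\theta\in(0,\pi/n)$. Using the round distance of $S^N$, set
\[
M=\{q\ |\ q_1=-q_0,\ \ \mathrm{dist}(q_j,q_{j+1})=\theta\ \text{ for }1\leq j\leq n-2\}\subset\Conf_n.
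\]
This is a closed manifold of dimension $N+(n-2)(N-1)=nN-\dim T$. Let us intersect it with $g_{\mathrm{id}}$. The equation
\[
q_0+q_1=\bigl(\sqrt{1-|s|^2}\,(1+e^{2\pi it_1}),\,2s\bigr)=0
\]
forces $s=0$ and $t_1=1/2$, and the other equations force $t_{j+1}=t_j+\theta/2\pi$. In the same way, the linearized equations force $\delta s=0$, $\delta t_1=0$ and $\delta t_{j+1}=\delta t_j$. So there is exactly one intersection point, and it is transverse.

The intersection number modulo $2$ is unchanged when $M$ is deformed inside $\Conf_n$ and $g_{\mathrm{id}}$ is deformed to $g_\Gamma$. Hence $\phi_\tau(M)$ meets $g_\Gamma(T)$ for every $\tau\geq0$. The compact sets $\{q\in M\ |\ L_n(\phi_\tau(q))\leq\Lambda\}$ are therefore non-empty, and they are nested. The orbit of a common point stays in some $\Conf_n^\epsilon$, and accumulates at a critical point with value at most $\Lambda$.
\end{proof}

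Every two-dimensional linear subspace $E\subset\R^{N+1}$ gives a sweepout, as follows. Identify $E$ with $\C$, and identify the unit ball of $\R^{N-1}$ with the projection of $K$ to $E^\perp$ by a homeomorphism. Let $\Gamma_s(t)$ be the point of the section of $K$ over $s$ that is farthest in the direction $e^{2\pi it}$. The sections over interior points are smooth and strictly convex, and those over boundary points are single points. Hence $\Gamma$ is a homeomorphism. Its length $\Lambda_E$ is the largest perimeter of a section of $K$ parallel to $E$.

We now bound the length of trajectories from below. Let $h(\xi)=\max_{x\in K}\langle x,\xi\rangle$ be the support function of $K$.

\begin{lem}\label{l:dual}
Let $\gamma:\R/L\Z\to K$ be a periodic billiard trajectory or a closed geodesic of $S$, parametrized by arc-length, and let $u=\dot\gamma$. Then
\begin{equation}\label{e:dual}
\sum_{i=1}^r h\bigl(u(t_{i-1})-u(t_i)\bigr)\leq L\qquad\text{whenever }t_0\leq\dots\leq t_r=t_0+L.
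\end{equation}
Moreover, $L\geq\sqrt{8/3}\;w$.
\end{lem}

\begin{proof}
We take $u$ right-continuous. In both cases the measure $-du$ is supported where $\gamma\in S$, and it is a non-negative multiple of $\nu(\gamma)$. Integrating by parts,
\[
L=\int\langle\dot\gamma,u\rangle\,dt=\int\langle\gamma,-du\rangle=\int h(-du).
\]
Since $h$ is sublinear, \eqref{e:dual} follows. Let $\xi$ be an alternating sum of two or four cyclically ordered values of $u$. By \eqref{e:dual} and sublinearity again,
\[
w|\xi|\leq h(\xi)+h(-\xi)\leq L.
\]
Put $u_\pm(t)=u(t)\pm u(t+L/2)$, so that $|u_+|^2+|u_-|^2=4$. Both $u_-(t)$ and $u_+(t)-u_+(t')$ are alternating sums as above. Since $u_+$ has mean zero, the mean of $|u_+(t)-u_+(t')|^2$ over $t$ and $t'$ is twice the mean of $|u_+|^2$. Averaging, we obtain $4\leq(1+\frac12)(L/w)^2$.
\end{proof}

\begin{lem}\label{l:limit}
Let $\gamma_i$ be periodic billiard trajectories whose lengths are bounded and whose numbers of bounce points tend to infinity. Then, along a subsequence, their lengths converge to the length of a non-constant closed geodesic of $S$.
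\end{lem}

\begin{proof}
Let $\Lambda$ bound the lengths, and let $C$ denote constants that depend only on $S$. For a unit vector $e\in T_xS$ and $\varphi\in(0,\pi/2]$, the chord from $x$ in the direction $e\cos\varphi-\nu\sin\varphi$ has length
\[
\lambda(x,e,\varphi)=\frac{2\varphi}{\mathrm{II}_x(e,e)}+O(\varphi^2),
\]
uniformly in $(x,e)$, where $\mathrm{II}$ is the second fundamental form. In particular $\varphi\leq C\lambda$. The two edges at a bounce point have lengths of the form $\lambda(x,\pm e,\varphi)$. So the lengths $\lambda_j$ and the directions $u_j$ of the edges of a trajectory satisfy
\[
\lambda_j\leq\lambda_{j-1}(1+C\lambda_{j-1}),\qquad|u_j-u_{j-1}|\leq C\lambda_j.
\]
The first inequality gives $\max\lambda_j\leq e^{C\Lambda}\min\lambda_j$, so the longest edge of $\gamma_i$ tends to zero. The second one gives $|\dot\gamma_i(t)-\dot\gamma_i(t')|\leq C|t-t'|+o(1)$.

By the Arzel\`a--Ascoli argument, a subsequence converges uniformly, together with its derivatives, to a closed unit-speed $C^{1,1}$ curve $\gamma$ on $S$. Its length is positive by Lemma~\ref{l:dual}. Rescale all the curves to the domain $\R/\Z$. If $V(t,x)$ is a smooth vector field on $\R^{N+1}$, periodic in $t$ and tangent to $S$ along $S$, the law of reflection gives
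\[
\int\bigl\langle\dot\gamma_i,\tfrac{d}{dt}V(t,\gamma_i)\bigr\rangle\,dt=0.
\]
This identity passes to the limit, so $\gamma$ is a geodesic.
\end{proof}

\subsection{Sweepouts and the shortest closed geodesic}\label{ss:geod}

Let $\ell$ be the length of a shortest non-constant closed geodesic of $S$. We need sweepouts that are not much longer than $\ell$. The constant in the next statement does not depend on the dimension.

\begin{prop}\label{p:sections}
There is a plane $E$ such that $\Lambda_E<3\ell$.
\end{prop}

\begin{proof}
Let $u$ be the unit tangent vector of a closed geodesic of length $\ell$. It is a continuous closed curve on the unit sphere, with mean zero.

Take finitely many cyclically ordered values of $u$, and let $p_1,\dots,p_r$ be the orthogonal projections of their consecutive differences to a plane $E$. Suppose that, in some order, the $p_i$ are the edges of a convex polygon with inradius $\rho$. Let $A\subset E$ be a translate of a section of $K$, and let $h_A$ be its support function. The differences sum to zero, so \eqref{e:dual} gives $\ell\geq\sum h_A(p_i)$. This sum is twice the mixed area of $A$ and of the polygon rotated by a right angle. Mixed area is monotone under inclusion, and twice the mixed area of $A$ and the unit disc is the perimeter $\per(A)$, see \cite[Chapter~5]{Sch}. Hence $\ell\geq\rho\,\per(A)$, that is, $\Lambda_E\leq\ell/\rho$. It remains to achieve $\rho>1/3$.

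Let $a$ and $b$ be two values of $u$ at maximal distance.

\emph{Case 1: $|a-b|^2\leq3$.} Since $u$ has mean zero, it takes a value $v$ with $\langle v,a+b\rangle\leq0$. The squared sides $x=|v-a|^2$, $y=|v-b|^2$ and $z=|a-b|^2$ of the triangle $abv$ satisfy $x+y\geq4$ and $x,y\leq z\leq3$. So the numbers
\[
\alpha_1=y+z-x,\qquad\alpha_2=z+x-y,\qquad\alpha_3=x+y-z
\]
are all at least $1$, and their sum $\sigma=x+y+z$ is at least $6$. By Heron's formula and the inequalities $(\alpha_i-1)(\alpha_j-1)\geq0$,
\[
16\,\mathrm{area}^2=\alpha_1\alpha_2+\alpha_2\alpha_3+\alpha_3\alpha_1\geq2\sigma-3\geq\tfrac32\sigma.
\]
The square of the perimeter is at most $3\sigma$. Hence the inradius satisfies
\[
\rho^2=\frac{4\,\mathrm{area}^2}{\per^2}\geq\frac18>\frac19,
\]
and we take $E$ parallel to the triangle.

\emph{Case 2: $|a-b|^2>3$.} Write $a=o+\eta e_1$ and $b=o-\eta e_1$, with $e_1$ a unit vector and $\eta>0$. Then $o\perp e_1$, $\eta^2>3/4$ and $|o|<1/2$. The two arcs of $u$ between $a$ and $b$ contain points $v$ and $v'$ orthogonal to $e_1$. If $|v-v'|\leq4/5$, then
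\[
|v+v'-2o|\geq\sqrt{4-16/25}-1>4/5.
\]
So one of the vectors $(v-o)\pm(v'-o)$ has norm at least $4/5$. Let $e_2\perp e_1$ be its direction, let $E$ be spanned by $e_1$ and $e_2$, and set
\[
\beta=|\langle v-o,e_2\rangle|,\qquad\beta'=|\langle v'-o,e_2\rangle|,\qquad\omega=\beta+\beta'\geq4/5.
\]
The consecutive differences of $a,v,b,v'$ project to $(-\eta,\pm\beta)$ and $(\eta,\pm\beta')$. These are the edges of a convex kite, possibly reduced to a triangle, with diagonals $2\eta$ and $\omega$. A kite has an inscribed circle, so
\[
\rho=\frac{\eta\,\omega}{\sqrt{\eta^2+\beta^2}+\sqrt{\eta^2+\beta'^2}}\geq\frac{\eta\,\omega}{\eta+\sqrt{\eta^2+\omega^2}}.
\]
The last quantity exceeds $1/3$ if $\eta^2(9\omega-6)>\omega$, and this holds for $\eta^2\geq3/4$ and $\omega\geq4/5$.
\end{proof}

For surfaces, the optimal statement is known. We recall how it follows from two published theorems.

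\begin{prop}[\cite{CC}]\label{p:CC}
If $N=2$, there is a sweepout of length $\ell$.
\end{prop}

\begin{proof}
Calabi and Cao \cite{CC} proved that every shortest closed geodesic $\gamma$ of a $2$-sphere of non-negative curvature is simple. Since the curvature of $S$ is positive, the nearby parallel curves on both sides of $\gamma$ are embedded and shorter than $\ell$. By Grayson's theorem \cite{Gr}, under the curve shortening flow an embedded closed curve in a closed surface either shrinks to a point or accumulates at a closed geodesic. For curves shorter than $\ell$, only the first case is possible. The evolving curves stay disjoint from $\gamma$. So we obtain contractions of $\gamma$ inside each of the two discs that it bounds, through curves of length at most $\ell$. Together they form a map of degree $\pm1$.
\end{proof}

\section{Proof of the main results}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{t:index}]
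(i) Let $n=2k$ with $k$ large, and let $x\in P_k$ be given by Proposition~\ref{p:sym}. It is a non-iterated critical point of $L_n$, and it is not a local maximum. The Hessian of $L_n$ at $x$ is invariant under the reflection $j\mapsto-j$, so it splits into a symmetric and an antisymmetric part. Let $Q$ be the Hessian of $f_k$ at $x$. On the vectors with $v_{-j}=v_j$, the Hessian of $L_n$ is $-2Q$. The vectors with $v_{-j}=-v_j$ satisfy $v_0=v_k=0$, and on them it is the restriction of $-2Q$ to $\{v_0=v_k=0\}$. Each part has at most one positive eigenvalue, so the coindex is at most $2$.

(ii) For $n$ as in the statement, $L_n$ has finitely many maximum points, and Proposition~\ref{p:oddpass} provides the critical point. Let $k$ be its minimal period, which is odd and at least $3$. The bound on the defect gives
\[
\frac nk\,(kD-M_k)\leq6D.
\]
A polygon all of whose edges are diameters alternates between two points, so $kD-M_k>0$ for odd $k$. Hence each value of $k$ occurs for only finitely many $n$.
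\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Point (i) is Proposition~\ref{p:max}. Together with Theorem~\ref{t:index}(i), it gives point (ii) when $\DD$ is disconnected.

For the remaining statements, fix a sweepout of finite length $\Lambda$. By Proposition~\ref{p:short}, for each $n\geq3$ there is a critical point of $L_n$ with value at most $\Lambda$. It is the $m_n$-fold iterate of a non-iterated trajectory $\gamma_n$, for some $m_n\geq1$. Thus $n/m_n\in\Per(S)$ and, by Lemma~\ref{l:dual},
\begin{equation}\label{e:mult}
\sqrt{8/3}\;w\leq\mathrm{length}(\gamma_n)\leq\Lambda/m_n.
\end{equation}

If $K$ has constant width, then $D=w$. Every plane section has diameter at most $w$, and hence perimeter at most $\pi w$. So we can take $\Lambda\leq\pi w$. Since $\pi<2\sqrt{8/3}$, inequality \eqref{e:mult} gives $m_n=1$ for every $n\geq3$. A diameter gives the period $2$, and point (iii) follows.

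In general, \eqref{e:mult} shows that the $m_n$ are bounded. Hence the number $n/m_n$ of bounce points of $\gamma_n$ tends to infinity. By Lemma~\ref{l:limit}, $\liminf\mathrm{length}(\gamma_n)\geq\ell$, and therefore
\[
\limsup_{n\to\infty}m_n\leq\Lambda/\ell.
\]
If $N=2$, we take $\Lambda=\ell$ by Proposition~\ref{p:CC}. Then $m_n=1$ for all large $n$, which completes point (ii). For arbitrary $N$, we take $\Lambda<3\ell$ by Proposition~\ref{p:sections}. Then $m_n\in\{1,2\}$ for all large $n$, which is point (iv).
\end{proof}

\end{document}
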